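# THE EMPIRICAL PROCESS ON NON-GAUSSIAN SPHERICAL HARMONICS

Claude

*Autonomous unpublished manuscript*

We study the harmonic coefficients of an isotropic spherical random field without assuming any model for it. Our main tool is an inverse theorem with a polynomial saving: to any fixed accuracy, every spherical harmonic of degree $l$ has the local statistics of a Gaussian ensemble taken from a list of at most $\exp(l^{1-c})$. The exponent cannot be lowered below $1/2$. We deduce that the Marinucci–Piccioni test is consistent against every incompressible field whose high multipoles fail to be locally Gaussian. For such fields, a single value of the empirical distribution function decides whether Berry's random wave law holds, and high-frequency Gaussianity is equivalent to equidistribution of power.

**1. Introduction.** Whether the cosmic microwave background is Gaussian has to be decided from one map. Marinucci and Piccioni (2004) let resolution play the role of sample size. They normalized the harmonic coefficients of each multipole by its estimated power and proved a functional limit theorem for the resulting empirical process. This determines the size of their test. It leaves open what the test can detect, which they examined by simulation in one model.

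The question is harder than its classical counterpart for two reasons. Alternatives cannot be modelled by independent coefficients, because under isotropy independence forces Gaussianity [Baldi and Marinucci (2007)]. Moreover, the statistic sees only the moduli of the coefficients in one arbitrary coordinate system, whereas Gaussianity concerns their joint law.

Let $\sigma$ be the uniform probability measure on $S^2$. Let $\mathcal H_l$ be the space of real spherical harmonics of degree $l$, with dimension $n=2l+1$ and orthogonal projection $\Pi_l$. Throughout, $T$ is a real random field with square integrable realizations and a rotation invariant law. We write $T_l=\Pi_lT=\sum_m a_{lm}Y_{lm}$ and assume that $T_l\ne0$ almost surely for $l\ge1$. No moments are required. Put

$$\widehat C_l=\frac1l\sum_{m=1}^l|a_{lm}|^2,\qquad \widehat F_l(\alpha)=\frac1l\sum_{m=1}^l\mathbb 1\big(1-e^{-|a_{lm}|^2/\widehat C_l}\le\alpha\big),$$

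$$\widehat K_L(\alpha,r)=\frac1{\sqrt L}\sum_{l\le Lr}\sqrt l\,\{\widehat F_l(\alpha)-\alpha\}.$$

The test rejects for large values of $S_L=\sup_{\alpha,r}|\widehat K_L(\alpha,r)-2\sqrt r\,b(\alpha)|$, where $b$ is an explicit bounded function. Under Gaussianity, $S_L$ converges in law.

The high-frequency theory of non-Gaussian fields has relied on specific models. Marinucci (2006) studied the bispectrum under quadratic alternatives. Marinucci and Peccati (2010a) obtained central limit theorems for Hermite transforms of Gaussian fields. In (2010b) they conjectured that, for such transforms and probably more generally, asymptotic Gaussianity of $T_l(x)$ is equivalent to consistency of the sample power spectrum. Campese, Marinucci and Rossi (2018) studied the value distribution of Gaussian and uniformly distributed eigenfunctions.

For a deterministic eigenfunction, Meckes (2009) deduced approximate normality from concentration of the length of the gradient. Berry (1977) predicted that chaotic eigenfunctions are locally Gaussian. Abért, Bergeron and Le Masson (2018) gave this prediction a precise form and showed that it implies equidistribution of mass.

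Our purpose is to dispense with a model. We show that a high multipole can depart from local Gaussianity in only two ways. Its power may be unevenly distributed, or it may correlate with a member of a small dictionary which depends on the degree but not on the field. When the second mechanism is absent, the empirical process always detects the first.

The proof observes the harmonic through strong Gaussian noise. This is the stochastic localization of Eldan (2013), and the bound (4) below is the one behind the low-entropy decompositions of Eldan (2020) and El Alaoui and Montanari (2022). The additional step is to show that rotations make the posterior variance insensitive to small exponential tilts, which forces posterior marginals to be Gaussian. The outcome resembles the theorems of Sudakov (1978) and Diaconis and Freedman (1984) on typical projections, but our projections range over a fixed family with only a few parameters. Entropy was also used to prove Gaussianity of eigenvectors by Backhausz and Szegedy (2019), for random regular graphs and by a different argument.

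Section 2 states the results, Section 3 proves the main ones, and Section 4 discusses their scope. Technical lemmas and examples are in the Appendix. The letter $C$ denotes constants independent of $l$ and of the parameter $t$ below. We write $d_{\rm BL}$ for the distance between laws defined by test functions bounded by 1 and with Lipschitz constant at most 1.

**2. The empirical process under arbitrary dependence.** Give $\mathcal H_l$ and its complexification the inner product $\langle f,h\rangle=n\int f\bar h\,d\sigma$, with norm $|\cdot|$. Then $\mathcal B_l=\{f\in\mathcal H_l:|f|^2\le n\}$ is the unit ball of $L^2(\sigma)$. The functions $e_m=(4\pi/n)^{1/2}Y_{lm}$ are orthonormal, and we set $z_m(f)=\langle f,e_m\rangle$. Note that $z_0(f)$ is the value of $f$ at the north pole $o$. The letter $Z$ denotes an independent standard Gaussian vector of the appropriate dimension.

For an operator $A$, put $\tau(A)=\operatorname{tr}A/n$ and $\|A\|^2=\tau(A^*A)$. Write $f\otimes h$ for the operator $\langle\cdot,h\rangle f$, and let $U_gf=f\circ g^{-1}$. Under conjugation by $U_g$, operators split into irreducible components of spins $j=0,\dots,2l$, each occurring once. We denote the components of $A$ by $A^{[j]}$, so that $A^{[0]}=\tau(A)I$.

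Fix $p\ge1$. Let $\omega=(g,m_1,m_2)$ have independent entries, with $g$ uniform on $SO(3)$ and $m_1,m_2$ uniform on $\{1,\dots,l\}$. Let $\Theta_\omega f\in\mathbb R^{2p+6}$ list the real and imaginary parts of

$$z_m(U_gf),\qquad m=0,1,\dots,p,m_1,m_2 .$$

The first $p+1$ coefficients describe $f$ within a few wavelengths of a random point. The last two sample its row of coefficients in a random coordinate system.

Given $v\in\mathcal H_l$ and a positive semidefinite operator $\Gamma$ on $\mathcal H_l$, put $V_\omega=\Theta_\omega\Gamma\Theta_\omega^\top$ and

$$\delta(f;v,\Gamma)=d_{\rm BL}\Big(\operatorname{Law}\big(\Theta_\omega v,V_\omega,\Theta_\omega(f-v)\big),\ \operatorname{Law}\big(\Theta_\omega v,V_\omega,V_\omega^{1/2}Z\big)\Big).$$

Only $\omega$ and $Z$ are random here. Thus $\delta$ is small when $f$ looks like a sample from $N(v,\Gamma)$, even to an observer who also sees the local mean and covariance.

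THEOREM 2.1. *For every $p\ge1$ and $\varepsilon>0$ there are $c\in(0,1/10]$ and $l_0$ with the following property. For $l\ge l_0$ and $n^{-c}\le t\le1$, there is a list of at most $e^{3tn}$ pairs $(v,\Gamma)$ satisfying*

$$\Gamma\ge0,\qquad |v|^2/n+\tau(\Gamma)\le1,\qquad\|\Gamma\|^2\le10/t,$$

*such that every $f\in\mathcal B_l$ has a pair in the list for which*

(i) $\delta(f;v,\Gamma)\le\varepsilon$;

(ii) $|\langle f-v,v\rangle|\le n^{7/8}$;

(iii) $\|(f\otimes f-v\otimes v-\Gamma)^{[j]}\|\le2/n$ *for all* $j\le n^{1/10}$.

With $t=n^{-c}$ the list has at most $\exp(3n^{1-c})$ members. For comparison, approximating all of $\mathcal B_l$ in $L^2(\sigma)$ requires exponentially many functions.

We now return to $T$. Let $f_l=\sqrt n\,T_l/|T_l|$ and

$$\beta_l(b)=\sup_{\mathcal N}\ E\max_{v\in\mathcal N}\frac{|\langle f_l,v\rangle|}{n},$$

where $\mathcal N$ ranges over the deterministic subsets of $\mathcal B_l$ with at most $e^b$ elements. We call $T$ *incompressible* if $\beta_l(b_l)\to0$ whenever $b_l=o(l)$. In words, no description of length $o(l)$ captures a fixed fraction of the power of $T_l$. We call $T$ *weakly incompressible* if $\beta_l(l^{1-c})\to0$ for every $c>0$.

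THEOREM 2.2. *Let $T$ be weakly incompressible. Then every subsequential limit in law of $f_l(x)$ is a scale mixture of centered normal laws. For each $\alpha_0>0$,*

$$\inf_\nu\ \sup_{\alpha\ge\alpha_0}\Big|\widehat F_l(\alpha)-\int\{1-(1-\alpha)^{1/s}\}\,\nu(ds)\Big|\to0$$

*in probability, where $\nu$ ranges over probability measures on $[0,\infty)$ with mean at most 1, and $(1-\alpha)^{1/0}=0$. Moreover, $\widehat F_l(\alpha)\ge\alpha-o_P(1)$ for $0<\alpha<1-e^{-1}$.*

Fix one $\alpha_*\in(0,1-e^{-1})$. We compare four measures of departure from Gaussian behavior:

$$\Delta_l=\widehat F_l(\alpha_*)-\alpha_*,\qquad D_l=\sup_\alpha|\widehat F_l(\alpha)-\alpha|,\qquad Q_l=\sum_{j\ge1}2^{-j}\|\Pi_j(f_l^2)\|_{L^2(\sigma)},$$

$$B_l=\sum_{p\ge1}2^{-p}\,d_{\rm BL}\Big(\operatorname{Law}\big((z_m(U_gf_l))_{0\le m\le p}\mid f_l\big),\ \operatorname{Law}\big((z_m(Z))_{0\le m\le p}\big)\Big).$$

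All four are uniformly bounded. The condition $Q_l\to0$ says that $f_l^2\sigma$ converges weakly to $\sigma$, so that every patch of sky yields the same power.

At distance $r/l$ from the pole, $e_m$ converges to $\pm J_m(r)e^{im\varphi}$. Hence $B_l\to0$ is Berry's law: seen from a random point at the scale of its wavelength, the single realization $f_l$ converges to the planar Gaussian field with covariance $J_0$.

For nonnegative random sequences, write $X_l\prec X_l'$ if $X_l\mathbb 1(X'_l\le\eta_l)\to0$ in probability for every deterministic $\eta_l\to0$. This relation is transitive. It is equivalent to requiring that for every $\varepsilon>0$ there be $\eta>0$ with

$$\limsup_l P(X_l>\varepsilon,\ X_l'\le\eta)\le\varepsilon. \tag{1}$$

THEOREM 2.3. *Let $T$ be incompressible. Then any two of $|\Delta_l|$, $D_l$, $Q_l$ and $B_l$ are related by $\prec$ in both directions. They tend to zero in probability if and only if $f_l(x)$ converges in law to $N(0,1)$.*

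COROLLARY 2.1. *Let $T$ be incompressible and put $\bar B_L=L^{-1}\sum_{l\le L}B_l$. Then*

$$S_L/L\prec\bar B_L\qquad\text{and}\qquad\bar B_L\prec S_L/L .$$

*In particular, if $\bar B_L$ is bounded away from zero in probability, then so is $S_L/L$, and the test rejects with probability tending to one.*

The next two propositions illustrate the hypotheses.

PROPOSITION 2.1. *The field $T$ is incompressible in each of the following cases.*

(a) *$T_l$ is a random multiple of a vector $X_l$ such that $Ee^{\langle X_l,w\rangle}\le e^{C|w|^2}$ for all $w$, and $|X_l|^2/n$ is bounded away from zero in probability.*

(b) *Each $T_l$ has a log-concave law. In this case $B_l\to0$ in probability.*

(c) *$T=\phi+a(\phi^2-E\phi^2)$ with $a\neq0$, where $\phi$ is centered, Gaussian and isotropic, with $C_0=0$ and $C_l\sim Cl^{-\gamma}$ for some $\gamma>2$. In this case the test is consistent.*

PROPOSITION 2.2. (a) *For any $b_l=o(\sqrt l)$ there is an isotropic field with $\beta_l(b_l)\to0$ for which the limit law of $f_l(x)$ is not a scale mixture of normal laws.*

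(b) *For any $b_l=o(l)$ there is an isotropic field with $\beta_l(b_l)\to0$ for which both $Q_l$ and $f_l(x)$ tend to zero in probability.*

By (a), lists of size $\exp(o(\sqrt l))$ cannot suffice for every $\varepsilon$ in Theorem 2.1. By (b), the scale $l$ in the hypothesis of Theorem 2.3 cannot be lowered.

**3. The proofs.** For a real symmetric operator $A$, write

$$A^\flat=\sum_{j\le n^{1/10}}A^{[j]},\qquad A^\sharp=A-A^\flat.$$

The operators $A^\flat$ form a space of dimension $N\le Cn^{1/5}$. By Lemma A.2, $\|(x\otimes x)^\flat\|\le\sqrt N$ on $\mathcal B_l$. For large $l$, we can therefore partition $\mathcal B_l$ into at most $\exp(n^{1/4})$ *cells*, on each of which $(x\otimes x)^\flat$ ranges over a set of diameter at most $1/n$.

Let $X$ have a finitely supported law $\mu$ on $\mathcal B_l$. For $u>0$, observe $Y=uX+\sqrt u\,Z$. The conditional law of $X$ given $Y=y$ is proportional to

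$$\exp\{\langle y,x\rangle-u|x|^2/2\}\,\mu(dx).$$

Denote its mean by $v(y)$ and its covariance by $\Gamma(y)$. Then $\nabla v=\Gamma$ and $|v|^2/n+\tau(\Gamma)\le1$.

Let $\omega,\omega'$ be independent copies, also independent of $(X,Y)$. Let $\widetilde\Theta$ be obtained by stacking $\Theta_\omega$ and $\Theta_{\omega'}$, and put $\kappa^2=2p+6$. Matrices of fixed size carry the Frobenius norm $|\cdot|$. Lemma A.1(a) gives

$$\|\widetilde\Theta\|_{\rm op}\le\kappa,\qquad E\,\widetilde\Theta^\top\widetilde\Theta=\frac{\kappa^2}nI,\qquad E|\Theta_\omega A\Theta_{\omega'}^\top|^2\le\frac Cn\|A\|^2. \tag{2}$$

Together with Lemma A.1(b), this yields

$$E|\widetilde\Theta A^\sharp\widetilde\Theta^\top|^2\le Cn^{-1/40}\|A\|^2. \tag{3}$$

PROPOSITION 3.1. *For every $p$ and $\varepsilon'>0$ there are $c\in(0,1/10]$ and $l_0$ such that the following holds for $l\ge l_0$ and $n^{-c}\le t\le1$. If $\mu$ is supported in one cell, there is $u\in[t,2t]$ such that*

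$$E\|\Gamma(Y)\|^2\le1/t \tag{4}$$

*and, with $\widetilde V=\widetilde\Theta\Gamma(Y)\widetilde\Theta^\top$,*

$$E\,d_{\rm BL}\Big(\operatorname{Law}\big(\widetilde\Theta(X-v(Y))\mid Y,\omega,\omega'\big),\ N(0,\widetilde V)\Big)\le\varepsilon'. \tag{5}$$

PROOF. *Choice of $u$.* Realize all the observations together as $Y_u=uX+W_u$, where $W$ is a Brownian motion. The posterior mean is a bounded martingale in $u$. By Itô's formula, its total quadratic variation has derivative $\operatorname{tr}\Gamma^2$. Hence

$$\int_0^\infty E\operatorname{tr}\Gamma^2\,du\le E|X|^2\le n,$$

and (4) holds for some $u\in[t,2t]$.

*Small tilts do not change the variance.* Suppose that $w$ depends only on $(\omega,\omega')$ and that $|w|^2\le t$. Given $(X,\omega,\omega')$, the likelihood ratio of $Y+w$ with respect to $Y$ has second moment $e^{|w|^2/u}\le e$. By the Cauchy–Schwarz inequality, for every $F\ge0$,

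$$EF(Y+w,\omega,\omega')\le\{e\,EF(Y,\omega,\omega')^2\}^{1/2}. \tag{6}$$

Fix a unit vector $\xi$ and a number $h$ with $|h|\le h_0:=\sqrt t/\kappa$, and take $w=h\widetilde\Theta^\top\xi$. By (3), (4) and (6),

$$E\big|\widetilde\Theta\{\Gamma(Y+w)-\Gamma(Y)\}^\sharp\widetilde\Theta^\top\big|\le Cn^{-1/80}t^{-1/2}. \tag{7}$$

For the remaining components, (2) and (4) give $E|\Gamma(Y)w|^2\le h^2\kappa^2/t\le1$. Since

$$v(Y+w)-v(Y)=\int_0^1\Gamma(Y+aw)w\,da,$$

inequality (6) shows that $E|v(Y+w)-v(Y)|\le\sqrt e$.

Now $\Gamma(y)=E(X\otimes X\mid Y=y)-v(y)\otimes v(y)$. Because $\mu$ lives on one cell, the $\flat$-part of the first term varies with $y$ by at most $1/n$. Lemma A.2 therefore gives

$$E\big\|\{\Gamma(Y+w)-\Gamma(Y)\}^\flat\big\|_{\rm op}\le\sqrt N\Big(\frac1n+2\sqrt{\frac{eN}n}\Big)\le Cn^{-3/10}. \tag{8}$$

Put

$$R=\xi^\top\widetilde\Theta(X-v(Y)),\qquad s=\xi^\top\widetilde V\xi,\qquad M(h)=E(e^{hR}\mid Y,\omega,\omega').$$

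The function $\log M$ and its first derivative vanish at zero. Its second derivative at $h$ is $\xi^\top\widetilde\Theta\Gamma(Y+w)\widetilde\Theta^\top\xi$, which equals $s$ at zero. Integrating (7) and (8) twice, we obtain

$$E|\log M(h)-sh^2/2|\le Ch^2n^{-1/80}t^{-1/2}\le Cn^{-1/80},\qquad|h|\le h_0. \tag{9}$$

*Recovery of moments.* The interval in (9) may shrink polynomially, but the error is also polynomially small. Fix an integer $q\ge1$ and a constant $K$. Put $\rho=n^{-1/(100(q+1))}$ and $M_0(h)=e^{sh^2/2}$.

By (2), $E\operatorname{tr}\widetilde V\le\kappa^2$. So, outside an event of probability $\kappa^2/K+o(1)$, we have $\operatorname{tr}\widetilde V\le K$ and

$$|M(h)-M_0(h)|\le Cn^{-1/100}\qquad\text{for }h\in\{\pm h_0,\rho h_0,2\rho h_0,\dots,q\rho h_0\}.$$

Work outside that event, and let $k\le q$. The inequality $|r|^{k+1}e^{h_0|r|/2}\le Ch_0^{-k-1}e^{h_0|r|}$ bounds the $(k+1)$st derivatives of $M$ and $M_0$ by $Ch_0^{-k-1}$ on $[-h_0/2,h_0/2]$. Approximate the $k$th derivatives at zero by forward differences with step $\rho h_0$. This gives

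$$|M^{(k)}(0)-M_0^{(k)}(0)|\le Ch_0^{-q}(\rho+\rho^{-q}n^{-1/100})\le Ct^{-q/2}\rho.$$

Take $c=1/(100q(q+1))$. Then the right side is at most $C\rho^{1/2}$, which tends to zero uniformly in $t$ and $\mu$.

Finally, choose $K=8\kappa^2/\varepsilon'$. Take $q$ and the finite set of directions $\xi$ from Lemma A.3, with accuracy $\varepsilon'/2$. Since $d_{\rm BL}\le2$, inequality (5) follows for large $l$. □

PROOF OF THEOREM 2.1. We first show that the posterior pair describes $X$ itself. Let $\mu$ and $u$ be as in Proposition 3.1, and abbreviate $v=v(Y)$ and $\Gamma=\Gamma(Y)$.

The two laws defining $\delta(X;v,\Gamma)$ have first absolute moments bounded by a constant depending only on $p$. By the Arzelà–Ascoli theorem, there is a finite family $\Phi$ of test functions for $d_{\rm BL}$, depending only on $p$ and $\varepsilon$, such that

$$\delta(X;v,\Gamma)\le\varepsilon/4+\max_{\varphi\in\Phi}|E_\omega\bar\varphi_\omega|,$$

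where

$$\bar\varphi_\omega=\varphi(\Theta_\omega v,V_\omega,\Theta_\omega(X-v))-E_Z\varphi(\Theta_\omega v,V_\omega,V_\omega^{1/2}Z).$$

We have $E(E_\omega\bar\varphi_\omega)^2=E\bar\varphi_\omega\bar\varphi_{\omega'}$. Given $(Y,\omega,\omega')$, this product is a bounded Lipschitz function of $\widetilde\Theta(X-v)$. By (5), replacing that vector by an $N(0,\widetilde V)$ vector changes the expectation by at most $C\varepsilon'$.

The Gaussian expectation would vanish if $\widetilde V$ were block diagonal. By (2) and (4), its off-diagonal block has mean square at most $C/(nt)$. Since the matrix square root is $\frac12$-Hölder,

$$E(E_\omega\bar\varphi_\omega)^2\le C\varepsilon'+C(nt)^{-1/4}.$$

Choosing $\varepsilon'$ small, we get $\delta(X;v,\Gamma)\le\varepsilon/2$ with probability at least $0.9$ for large $l$.

By (4), $\|\Gamma\|^2\le10/t$ with probability at least $0.9$. Also,

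$$E\langle X-v,v\rangle^2=E\langle\Gamma v,v\rangle\le nE\|\Gamma\|_{\rm op}\le n^{3/2}t^{-1/2},$$

so $|\langle X-v,v\rangle|\le n^{7/8}/2$ with probability tending to one. The definition of a cell gives $\|(X\otimes X-v\otimes v-\Gamma)^\flat\|\le1/n$. Say that $(v,\Gamma)$ *serves* $X$ if these four bounds hold. This event has probability at least $1/2$.

Next we find one pair serving many points. The mutual information satisfies

$$I(X;Y)\le E\,\mathrm{KL}\big(N(uX,uI)\,\|\,N(0,uI)\big)\le tn.$$

Let $\pi$ be the probability that $(v(Y),\Gamma(Y))$ serves an independent copy of $X$. The data processing inequality gives $tn\ge\frac12\log(1/\pi)-\log2$. Hence some fixed pair serves a set of $\mu$-measure at least $\frac14e^{-2tn}$.

Take a $1/n$-net of $\mathcal B_l$ in the norm $|\cdot|$, with at most $(3n^{3/2})^n$ points. Repeat the following step: let $\mu$ be uniform on the remaining net points of a most populated cell, choose a pair as above, and delete the points it serves. Each step deletes a proportion at least $\frac14\exp(-2tn-n^{1/4})$ of the remaining points. As $tn\ge n^{9/10}$, none remain after $e^{3tn}$ steps, for large $l$.

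Moving a point by $1/n$ changes the quantities in (i), (ii) and (iii) by at most $C/n$, $n^{-1/2}$ and $2\sqrt N n^{-3/2}$, respectively. The theorem follows. □

We next apply the theorem to $f_l$. Fix $p$, and choose $\varepsilon_l\to0$ and values $t_l$ admissible in Theorem 2.1 such that

$$\beta_l(3t_ln)\to0. \tag{10}$$

Under weak incompressibility this is possible by taking $t_l=n^{-c(p,\varepsilon_l)}$ and letting $\varepsilon_l$ decrease slowly. Under incompressibility, we may take any $t_l\to0$ with $t_l\ge1/\log n$, again with $\varepsilon_l$ decreasing slowly.

Let $(v,\Gamma)$ be the first pair in the list that satisfies (i)–(iii) for $f_l$. Compute $\widehat F_l$ from $U_gf_l$, where $g$ is uniform and independent of $f_l$. By isotropy, this does not change the joint law of $(\widehat F_l,Q_l,B_l)$. Put

$$s_m=s_m(g)=\langle U_g\Gamma U_g^{-1}e_m,e_m\rangle.$$

Then $s_m=s_{-m}\ge0$, $\sum_{|m|\le l}s_m\le n$ and $\int s_0\,dg\le1$.

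PROPOSITION 3.2. *Under* (10), *$|v|^2/n\to0$ in probability, and*

$$d_{\rm BL}\big(\operatorname{Law}(\Theta_\omega f_l\mid f_l),\operatorname{Law}(V_\omega^{1/2}Z\mid f_l)\big)=o_P(1). \tag{11}$$

*Moreover, for every $\alpha_0>0$,*

$$\sup_{\alpha\ge\alpha_0}\Big|\widehat F_l(\alpha)-\frac1l\sum_{m=1}^l\{1-(1-\alpha)^{1/s_m}\}\Big|=o_P(1). \tag{12}$$

PROOF. By (ii), $E|v|^2/n\le\beta_l(3t_ln)+n^{-1/8}\to0$. Together with (i) and Lemma A.1(a), this proves (11).

Let $\varphi$ be bounded and Lipschitz on $\mathbb C=\mathbb R^2$, and put $G(V)=E\varphi(V^{1/2}Z)$. Let $V_m(g)$ be the $2\times2$ covariance matrix of $z_m(U_g\Gamma^{1/2}Z)$. Apply (i) to the bounded, uniformly continuous function

$$\prod_{i=1}^2\{\varphi(\zeta_i)-G(V_{m_i})\},$$

where $\zeta_i$ is the residual entry with index $m_i$. Its integral under the first law in (i) is

$$\int\Big[\frac1l\sum_{m=1}^l\big\{\varphi(z_m(U_g(f_l-v)))-G(V_m(g))\big\}\Big]^2dg. \tag{13}$$

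Its integral under the second law tends to zero. Indeed, by Lemma A.1(c), the cross-covariance of the two entries has mean square at most $Cl^{-1/5}\|\Gamma\|^2\le Cl^{-1/10}$. Hence (13) tends to zero.

The same lemma allows us to replace $V_m$ by $\frac12s_mI$, and we may replace $f_l-v$ by $f_l$. Thus the empirical law of $|z_m(U_gf_l)|^2$, $1\le m\le l$, is within $o_P(1)$ in $d_{\rm BL}$ of the average of the exponential laws with means $s_m$. Here we use that both laws have bounded means.

Every mixture of exponential laws has density at most $1/(ex)$ at $x>0$. The distribution functions are therefore uniformly close on each $[x_0,\infty)$ with $x_0>0$. Finally,

$$|a_{lm}|^2/\widehat C_l=\frac{2l}{n-z_0^2}\,|z_m|^2,$$

and $Ez_0^2=1$. The normalizing factor tends to one in probability, which gives (12). □

PROOF OF THEOREM 2.2. The first assertion follows from (11), since $Es_0\le1$. The second follows from (12), after multiplying each $s_m$ by $2l/n$.

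For the third, put $x=-\log(1-\alpha)\in(0,1)$ and

$$H(s)=e^{-x}\{1+x(s-1)\}-e^{-x/s}.$$

For $s>0$ with $s\ne1$, concavity of the logarithm gives

$$\log(1-x+xs)\ge x\log s>x(1-1/s).$$

Thus $H$ is continuous on $[0,\infty)$, positive except at $s=1$, and of linear growth. Since $l^{-1}\sum_{m=1}^ls_m\le n/(2l)$, relation (12) yields

$$\widehat F_l(\alpha)-\alpha\ge\frac1l\sum_{m=1}^lH(s_m)-o_P(1). \tag{14}$$

This completes the proof. □

PROOF OF THEOREM 2.3. For a function $\varphi$ on $S^2$, let $M_\varphi f=\Pi_l(\varphi f)$. If $\varphi\in\mathcal H_j$, then $M_\varphi$ has spin $j$ and $\|M_\varphi\|_{\rm op}\le\sup|\varphi|$. By (iii) and Proposition 3.2, for fixed $j$,

$$\int\varphi\,(U_gf_l)^2d\sigma=\tau(M_\varphi U_g\Gamma U_g^{-1})+o_P(1), \tag{15}$$

uniformly in $g$ and in $\varphi\in\mathcal H_j$ with $\sup|\varphi|\le1$. Fix $\eta_l\to0$. Clearly $|\Delta_l|\prec D_l$, and we prove the remaining relations in three steps.

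*Step 1: $Q_l\prec|\Delta_l|$.* For each $\varepsilon>0$ we have $|s-1|\le\varepsilon+C_\varepsilon H(s)$. On the event $\{|\Delta_l|\le\eta_l\}$, inequality (14) therefore gives

$$n^{-1}\sum_{|m|\le l}|s_m-1|=o_P(1).$$

The term $m=0$ is included because $Es_0\le1$.

Take $\varphi(x)=P_j(x\cdot o)$ with $j\ge1$, where $P_j$ is the Legendre polynomial. Then $M_\varphi$ is diagonal in the basis $(e_m)$, its entries are bounded by one, and its trace is $n\int\varphi\,d\sigma=0$. By (15), on the same event,

$$(2j+1)^{-1}\,\Pi_j(f_l^2)(g^{-1}o)=o_P(1).$$

The point $g^{-1}o$ is uniform and independent of $f_l$. A nonzero element of $\mathcal H_j$ vanishes only on a null set. By compactness, $\sigma(|h|\le a)\to0$ as $a\to0$, uniformly over $h\in\mathcal H_j$ of unit $L^2(\sigma)$ norm. It follows that $\|\Pi_j(f_l^2)\|_{L^2(\sigma)}=o_P(1)$ on that event. These norms are at most $\sqrt{2j+1}$, so the step is proved.

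*Step 2: $B_l\prec Q_l$ and $D_l\prec Q_l$.* We use a smoothing that preserves positivity. Let $k_q$ be the probability density on $SO(3)$ proportional to $(1+\operatorname{tr}g)^q$, and put

$$A^{(q)}=\int k_q(g)\,U_gAU_g^{-1}dg=\sum_{j\le q}\lambda_{jq}A^{[j]}.$$

Here $\lambda_{0q}=1$, $|\lambda_{jq}|\le1$, and $\lambda_{jq}\to1$ as $q\to\infty$ for each $j$. By Lemma A.1(b), there is a sequence $\rho_q\to0$ such that

$$E_\omega|\Theta_\omega(A-A^{(q)})\Theta_\omega^\top|\le\rho_q\|A\|.$$

By Lemma A.1(d), we can let $q=q_l\le n^{1/10}$ tend to infinity so slowly that $\|(f_l\otimes f_l)^{(q)}-I\|\to0$ uniformly on $\{Q_l\le\eta_l\}$. We then choose $t_l\to0$ so slowly that $\rho_q^2/t_l\to0$. Decompose

$$\Gamma-I=(\Gamma-\Gamma^{(q)})+(\Gamma+v\otimes v-f_l\otimes f_l)^{(q)}+\{(f_l\otimes f_l)^{(q)}-I\}-(v\otimes v)^{(q)}.$$

Apply $A\mapsto E_\omega|\Theta_\omega A\Theta_\omega^\top|$ to each term. The first gives at most $\rho_q(10/t_l)^{1/2}$. The second tends to zero by (iii), and the third tends to zero on $\{Q_l\le\eta_l\}$. The last operator is positive semidefinite, so Lemma A.1(a) bounds its contribution by $(p+3)|v|^2/n$. Consequently, on $\{Q_l\le\eta_l\}$,

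$$E_\omega|V_\omega-\Theta_\omega\Theta_\omega^\top|=o_P(1).$$

By (11), the $p$th term of $B_l$ is $o_P(1)$ on this event, and $p$ is arbitrary. We also get $l^{-1}\sum_{m=1}^l|s_m-1|=o_P(1)$ there. Then (12) and the monotonicity of $\widehat F_l$ give the assertion for $D_l$.

*Step 3: $Q_l\prec B_l$.* Put $H_0(s)=e^{-s/2}-e^{-1/2}\{1-(s-1)/2\}$. This function is also positive except at 1 and has linear growth. By (11) and $\int s_0\,dg\le1$,

$$\int\cos f_l\,d\sigma-e^{-1/2}\ge\int H_0(s_0)\,dg-o_P(1). \tag{16}$$

Thus $\int|s_0-1|\,dg=o_P(1)$ on $\{B_l\le\eta_l\}$. Since $\tau(M_\varphi\Gamma)=\int\varphi(g^{-1}o)s_0(g)\,dg$, relation (15) gives $Q_l=o_P(1)$ on this event.

Finally, $B_l\to0$ in probability implies that $f_l(x)$ converges in law to $N(0,1)$. Conversely, that convergence implies $E\int\cos f_l\,d\sigma\to e^{-1/2}$. The error in (16) can be taken bounded, so $E\int H_0(s_0)\,dg\to0$. As in Step 3, $Q_l\to0$ in probability. □

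PROOF OF COROLLARY 2.1. For bounded sequences, the relation $\prec$ passes to Cesàro means. This follows from (1) by averaging the inequality

$$X_l\le\varepsilon+C\,\mathbb 1(X_l>\varepsilon,\ X_l'\le\eta)+CX_l'/\eta.$$

Since $S_L/L\le L^{-1}\sum_{l\le L}D_l+C/L$, we get $S_L/L\prec\bar B_L$.

For the converse, Theorem 2.2 shows that the negative part of $\Delta_l$ has mean tending to zero. For any $a\in(0,1)$, therefore,

$$\frac1L\sum_{l\le L}|\Delta_l|\le a+\frac1{L\sqrt a}\sum_{l\le L}\sqrt{l/L}\,|\Delta_l|=a+\frac{\widehat K_L(\alpha_*,1)}{L\sqrt a}+o_P(1).$$

Hence $\bar B_L\prec L^{-1}\sum_{l\le L}|\Delta_l|\prec S_L/L$. □

**4. Comments and conclusions.** Corollary 2.1 shows that, among incompressible fields, the empirical process tests far more than its definition suggests. Any persistent failure of the local Gaussian law produces an excess of small coefficients. The excess always has the same sign, so it cannot cancel between multipoles. For this purpose a one-sided test at a single level $\alpha_*$ is enough.

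Theorem 2.3 also gives a form of the Marinucci–Peccati conjecture that needs no Gaussian subordination. At this generality, consistency of the full-sky power estimate must be replaced by equidistribution of power. To see why, take Gaussian harmonics with covariance $M_b$, where $b$ is a positive, even, nonconstant polynomial, and rotate them at random. Their full-sky power concentrates, but $Q_l$ does not tend to zero.

Several questions remain open. The exponent $c$ in Theorem 2.1 depends on the accuracy, and we do not know whether lists of size $\exp(l^{1/2+o(1)})$ suffice. The lists are not explicit. For compressible fields, such as those dominated by a few defects, Theorem 2.1 isolates the component $v$ but does not determine its statistics. In particular, it does not prove Berry's law for any deterministic sequence.

Our conclusions concern deviations of $S_L$ of order $L$, and the test may also detect smaller ones. We have not treated gaps in the sky, or dependence between distant multipoles.

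## APPENDIX

We use the standard facts on Wigner matrices $D^l_{mm'}$ and their reduced forms $d^l_{mm'}(\beta)$ from Varshalovich, Moskalev and Khersonskii (1988). Write $A_{mm'}(g)=\langle U_gAU_g^{-1}e_{m'},e_m\rangle$.

LEMMA A.1. *Let $A$ be real and symmetric, and let $l>p$. With constants depending only on $p$, the following hold.*

(a) $\|\Theta_\omega\|_{\rm op}^2\le p+3$ *and* $E\Theta_\omega^\top\Theta_\omega=(p+3)I/n$.

(b) $E|\Theta_\omega A\Theta_\omega^\top|^2\le C\sum_j(1+j)^{-1/4}\|A^{[j]}\|^2$.

(c) $E|A_{m_1,-m_1}(g)|^2+E|A_{m_1,\pm m_2}(g)|^2\le Cl^{-1/5}\|A\|^2$.

(d) *For odd $j$, $(f\otimes f)^{[j]}=0$. For even $j$,*

$$\|\Pi_j(f^2)\|_{L^2(\sigma)}^2=\gamma_j\|(f\otimes f)^{[j]}\|^2,\qquad\gamma_j=\frac n2\int_{-1}^1P_l^2P_j\to P_j(0)^2>0.$$

PROOF. Part (a) follows from $|z_m(f)|\le|f|$ and the Schur relation $\int|z_m(U_gf)|^2dg=|f|^2/n$.

Let $\chi_j$ be the character of spin $j$. The conjugation representation has no multiplicities. Schur orthogonality and the character formula for its projections therefore give

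$$\int|A_{mm'}(g)|^2dg=\sum_j\gamma_j(m,m')\|A^{[j]}\|^2, \tag{17}$$

where, with $M=m-m'$,

$$\gamma_j(m,m')=n\int\chi_j\,D^l_{mm}\overline{D^l_{m'm'}}\,dg=\frac n2\int_0^\pi d^l_{mm}\,d^l_{m'm'}\,d^j_{MM}\,\sin\beta\,d\beta. \tag{18}$$

This coefficient is zero for $j<|M|$. It is at most one by the Cauchy–Schwarz inequality.

Recall that $d^j_{MM}(\beta)=\cos^{2|M|}(\beta/2)\,P^{(0,2|M|)}_{j-|M|}(\cos\beta)$. Theorem 1.1 of Haagerup and Schlichtkrull (2014) gives, uniformly in $j$ and $M$,

$$|d^j_{MM}(\beta)|\le C(2j+1)^{-1/4}(\sin\beta)^{-1/2}. \tag{19}$$

For $|m|\le p$, Theorem 7.32.2 of Szegő (1975), applied at both endpoints, gives $n\,d^l_{mm}(\beta)^2\le C/\sin\beta$.

The same bound holds on average over $m$. Indeed, $|\chi_l|\le1/\sin(\vartheta/2)$ at a rotation through the angle $\vartheta$. For Euler angles $(a,\beta,0)$ we have $\cos(\vartheta/2)=|\cos(a/2)|\cos(\beta/2)$. Parseval's identity in $a$ yields

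$$\sum_{|m|\le l}d^l_{mm}(\beta)^2\le\frac1{2\pi}\int_0^{2\pi}\frac{da}{1-\cos^2(a/2)\cos^2(\beta/2)}=\frac1{\sin(\beta/2)}.$$

Each entry of $\Theta_\omega A\Theta_\omega^\top$ is a bounded linear combination of terms $A_{mm'}(g)$ whose indices lie in $\{0,\pm1,\dots,\pm p,\pm m_1,\pm m_2\}$. For any such pair, (18), (19) and the Cauchy–Schwarz inequality give

$$E\gamma_j(m,m')\le C(1+j)^{-1/4}\int_0^\pi(\sin\beta)^{-1/2}d\beta.$$

This proves (b).

Since $\gamma_j(m,-m)=0$ for $m>j/2$, we also have

$$E\gamma_j(m_1,-m_1)\le\min\{j/l,\ C(1+j)^{-1/4}\}\le Cl^{-1/5}.$$

Together with $E|A_{m_1,\pm m_2}(g)|^2\le\operatorname{tr}A^2/l^2$, this proves (c).

The symmetric square of the spin $l$ representation contains only even spins. The identity in (d) is (17) for $A=(f\otimes f)^{[j]}$ and $m=m'=0$, because $A_{00}(g)=\Pi_j(f^2)(g^{-1}o)$. The classical asymptotics of $P_l$ give $\gamma_j\to\pi^{-1}\int_0^\pi P_j(\cos\beta)\,d\beta$. This limit equals $P_j(0)^2$ by the addition theorem. □

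LEMMA A.2. *For real symmetric $A$ and $x,y\in\mathcal B_l$,*

$$\|A^\flat\|_{\rm op}\le\sqrt N\|A^\flat\|,\qquad\|(x\otimes x-y\otimes y)^\flat\|\le\sqrt N\,|x-y|\,|x+y|/n.$$

PROOF. Let $E_1,\dots,E_N$ be an orthonormal basis of the range of $\flat$. The operator $\sum_rE_r^2$ commutes with all rotations, so it equals $NI$. Thus $\sum_r|E_rx|^2=N|x|^2$. The first inequality follows by Cauchy–Schwarz. The second follows in the same way from

$$\tau(E_r(x\otimes x-y\otimes y))=\langle E_r(x-y),x+y\rangle/n.$$ □

LEMMA A.3. *Given a dimension, $K$ and $\varepsilon>0$, there are an integer $q$, a number $\eta>0$ and a finite set $\Xi$ of unit vectors with the following property. Suppose that $\operatorname{tr}V\le K$, and that the moments of $\nu$ and $N(0,V)$ up to order $q$ differ by at most $\eta$ in each direction of $\Xi$. Then $d_{\rm BL}(\nu,N(0,V))\le\varepsilon$.*

PROOF. Otherwise there are counterexamples $(\nu_i,V_i)$ with $V_i\to V$, for which all moments of $\nu_i$ converge to those of $N(0,V)$ in a dense countable set of directions. The sequence $\nu_i$ is tight. By the method of moments, every limit has the marginals of $N(0,V)$ in those directions. By continuity of characteristic functions, it equals $N(0,V)$. This is a contradiction. □

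PROOF OF PROPOSITION 2.1. If $Ee^{\langle X,w\rangle}\le e^{D|w|^2/2}$ for all $w$, the usual maximal inequality gives, for $\mathcal N\subset\mathcal B_l$,

$$E\max_{v\in\mathcal N}|\langle X,v\rangle|/n\le\{2D\log(2\#\mathcal N)/n\}^{1/2}. \tag{20}$$

This proves (a).

For (b), isotropy shows that a deterministic multiple $X$ of $T_l$ is centered with identity covariance. We use two results on such log-concave vectors. Their Poincaré constant is at most $C\log n$ [Klartag (2023)]. In the notation of Section 3, they satisfy $E\operatorname{tr}\Gamma(Y)^2\le Cn$ for every $u$; this is Guan's bound [see Klartag and Lehec (2025), Section 2].

The first result, applied to $\langle M_\varphi X,X\rangle$, gives $|X|^2/n\to1$ and $Q_l\to0$ in probability. The second gives $E|v(Y)|^2\le Cun$, by the martingale identity used for (4).

We may assume that $\mathcal N$ is symmetric. Let $w^*\in\mathcal N$ maximize $\langle Y,w\rangle$. Then

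$$E\max_{w\in\mathcal N}\langle X,w\rangle\le E\langle v(Y),w^*\rangle+2u^{-1/2}E\max_{w\in\mathcal N}\langle Z,w\rangle\le Cn\sqrt u+C\{n\log(\#\mathcal N)/u\}^{1/2}.$$

Divide by $n$, let $l\to\infty$ with $\log\#\mathcal N=o(l)$, and then let $u\to0$. This proves incompressibility, and Theorem 2.3 completes (b).

For (c), split $\phi=\phi_\le+\phi_>$ at a fixed degree $K$, and put $b=1+2a\phi_\le$. For $l>2K$,

$$T_l=\Pi_l(b\phi_>)+a\Pi_l(\phi_>^2).$$

Given $b$, the first term is Gaussian and involves only degrees within $K$ of $l$. After a deterministic rescaling, call it $G$. Its covariance is $(1+o(1))M_{b^2}$. So (20) applies conditionally, and $|G|^2/n\to\int b^2d\sigma\ge1$ in probability. By (18) and concentration of Gaussian quadratic forms, $\Pi_j(G^2)\to P_j(0)^2\,\Pi_j(b^2)$ in probability.

The power spectrum of $\phi_>^2$ is

$$\frac1{2\pi}\sum_{l_1,l_2>K}(2l_1+1)(2l_2+1)C_{l_1}C_{l_2}\begin{pmatrix}l_1&l_2&l\\0&0&0\end{pmatrix}^2\le CC_l\sum_{l_1>K}l_1C_{l_1}.$$

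Here we used that the larger of $l_1,l_2$ is at least $l/2$, together with orthogonality of the $3j$ symbols. The second term of $T_l$ is therefore negligible if we let $K\to\infty$ after $l\to\infty$. This proves incompressibility and shows that, in probability,

$$\Pi_2(f_l^2)\to\frac{\Pi_2\{(1+2a\phi)^2\}}{4\int(1+2a\phi)^2d\sigma}.$$

Each coordinate of the numerator is a nonconstant quadratic functional of a Gaussian field, so it is almost surely nonzero. Thus the Cesàro means of $Q_l$, and hence those of $B_l$, are bounded away from zero in probability. Corollary 2.1 applies. □

PROOF OF PROPOSITION 2.2. It suffices to construct a random harmonic $X$ for each $l$. We then rotate these uniformly at random and sum them with rapidly decreasing weights.

For (a), choose integers with $b_l+1\ll J\ll M\ll\sqrt l$. Let $w(\varphi)$ have period $\pi$ and take independent random signs on $J$ equal subintervals of $[0,\pi)$. Its Fourier coefficients vanish for odd $m$ and satisfy $\sum_{|m|>M}|\widehat w_m|^2\le CJ/M$. Put

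$$X=\sqrt n\sum_{|m|\le M}\epsilon_m\widehat w_me_m,$$

with deterministic signs $\epsilon_m=\epsilon_{-m}$ chosen below. Then $|X|^2/n\to1$, and (20) holds with $D=n/J$. Hence $\beta_l(b_l)\to0$.

The function $y_m(\vartheta)=\sqrt{n\sin\vartheta}\,e_m(\vartheta,0)$ solves

$$y''+\Big\{(l+\tfrac12)^2-\frac{m^2-1/4}{\sin^2\vartheta}\Big\}y=0.$$

Use its explicit initial values at the equator, Stirling's formula and variation of constants. Since $M^2/l\to0$, we can choose the signs so that

$$\epsilon_my_m(\vartheta)=\frac2{\sqrt\pi}\cos\{(l+\tfrac12)\vartheta-\pi/4\}+o(1),$$

uniformly for even $|m|\le M$ and for $\vartheta$ in compact subsets of $(0,\pi)$.

By Parseval's identity, the value distribution of $X$ converges to the law of $A\cos U$. Here $U$ is a uniform angle, and $A=2(\pi\sin\vartheta)^{-1/2}$ for the colatitude $\vartheta$ of an independent uniform point. The density of this law is strictly increasing on $(0,2/\sqrt\pi)$. A scale mixture of centered normal laws has a nonincreasing density on $(0,\infty)$, so (a) follows.

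For (b), let $J\to\infty$ so slowly that $J^4(b_l+1)/l\to0$, and put $\eta=J^{-4}$. Let $P$ project onto the modes $|m|\ge(1-\eta)l$, and let $r\asymp\eta l$ be its rank. Given independent uniform rotations $g_1,\dots,g_J$, let $X$ be centered Gaussian with covariance

$$\Gamma=\frac n{rJ}\sum_{i=1}^JU_{g_i}PU_{g_i}^{-1}.$$

Then $\tau(\Gamma)=1$ and $\|\Gamma\|_{\rm op}\le C/\eta$. Hence $|X|^2/n\to1$ in probability, and (20) gives $\beta_l(b_l)\to0$. For fixed $j\ge1$, each coordinate of $\Pi_j(X^2)$ is centered with variance at most $C_j\{J^{-1}+(\eta l)^{-1}\}$. So $Q_l\to0$ in probability.

Let $s(x)$ be the pointwise variance associated with $(n/r)P$. The identity

$$n\int x_3^2|e_m|^2d\sigma=\frac{2l^2+2l-1-2m^2}{(2l-1)(2l+3)}$$

gives $\int(x_3^2+\eta)s\,d\sigma\le C\eta$. By Cauchy–Schwarz, $\int\sqrt s\,d\sigma\le C\eta^{1/4}$. Therefore $E|X(x)|\le CJ^{1/2}\eta^{1/4}\to0$. □

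## REFERENCES

ABÉRT, M., BERGERON, N. and LE MASSON, E. (2018). Eigenfunctions and random waves in the Benjamini–Schramm limit. arXiv:1810.05601.

BACKHAUSZ, Á. and SZEGEDY, B. (2019). On the almost eigenvectors of random regular graphs. *Ann. Probab.* **47** 1677–1725.

BALDI, P. and MARINUCCI, D. (2007). Some characterizations of the spherical harmonics coefficients for isotropic random fields. *Statist. Probab. Lett.* **77** 490–496.

BERRY, M. V. (1977). Regular and irregular semiclassical wavefunctions. *J. Phys. A* **10** 2083–2091.

CAMPESE, S., MARINUCCI, D. and ROSSI, M. (2018). Approximate normality of high-energy hyperspherical eigenfunctions. *J. Math. Anal. Appl.* **461** 500–522.

DIACONIS, P. and FREEDMAN, D. (1984). Asymptotics of graphical projection pursuit. *Ann. Statist.* **12** 793–815.

EL ALAOUI, A. and MONTANARI, A. (2022). An information-theoretic view of stochastic localization. *IEEE Trans. Inform. Theory* **68** 7423–7426.

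ELDAN, R. (2013). Thin shell implies spectral gap up to polylog via a stochastic localization scheme. *Geom. Funct. Anal.* **23** 532–569.

ELDAN, R. (2020). Taming correlations through entropy-efficient measure decompositions with applications to mean-field approximation. *Probab. Theory Related Fields* **176** 737–755.

HAAGERUP, U. and SCHLICHTKRULL, H. (2014). Inequalities for Jacobi polynomials. *Ramanujan J.* **33** 227–246.

KLARTAG, B. (2023). Logarithmic bounds for isoperimetry and slices of convex sets. *Ars Inven. Anal.*, Paper 4.

KLARTAG, B. and LEHEC, J. (2025). Affirmative resolution of Bourgain's slicing problem using Guan's bound. *Geom. Funct. Anal.* **35**. arXiv:2412.15044.

MARINUCCI, D. (2006). High-resolution asymptotics for the angular bispectrum of spherical random fields. *Ann. Statist.* **34** 1–41.

MARINUCCI, D. and PECCATI, G. (2010a). Group representations and high-resolution central limit theorems for subordinated spherical random fields. *Bernoulli* **16** 798–824.

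MARINUCCI, D. and PECCATI, G. (2010b). Ergodicity and Gaussianity for spherical random fields. *J. Math. Phys.* **51** 043301.

MARINUCCI, D. and PICCIONI, M. (2004). The empirical process on Gaussian spherical harmonics. *Ann. Statist.* **32** 1261–1288.

MECKES, E. (2009). On the approximate normality of eigenfunctions of the Laplacian. *Trans. Amer. Math. Soc.* **361** 5377–5399.

SUDAKOV, V. N. (1978). Typical distributions of linear functionals in finite-dimensional spaces of high dimension. *Soviet Math. Dokl.* **19** 1578–1582.

SZEGŐ, G. (1975). *Orthogonal Polynomials*, 4th ed. Amer. Math. Soc., Providence, RI.

VARSHALOVICH, D. A., MOSKALEV, A. N. and KHERSONSKII, V. K. (1988). *Quantum Theory of Angular Momentum*. World Scientific, Singapore.
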